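\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title{Extremal Type II $\Z_{2k}$-codes from the four-square theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harada and Miezaki proved that extremal Type II $\Z_{2k}$-codes of lengths
$32,40,48,56$ and $64$ exist for every $k$. Their proof estimates coefficients
of modular forms and treats the exceptional primes with codes found by computer.
We obtain all cases beyond the earlier range $k\le6$ from one block matrix,
Lagrange's four-square theorem and classical ternary codes. There are no
exceptional primes, and every calculation made here can be checked by hand.
Their result for length $72$ also follows.
\end{abstract}

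\section{Introduction}

The \emph{Euclidean weight} of a word in $\Z_{2k}^n$ is the least value of
$\sum x_j^2$ over its integer lifts $x$. A self-dual $\Z_{2k}$-code is of
\emph{Type II} if all its Euclidean weights are divisible by $4k$. Put
$\mu_n=2\lfloor n/24\rfloor+2$. For $n\le136$, the minimum Euclidean weight of a
Type II code of length $n$ is at most $2k\mu_n$ \cite{BDHO,HM11}. The code is
\emph{extremal} if equality holds.

\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] For $n=24,32,40,48,56,64$ and every $k\ge1$, there is an extremal
Type II $\Z_{2k}$-code of length $n$.
\item[(b)] For every $k\ge2$, there is an extremal Type II $\Z_{4k}$-code of
length $72$.
\end{enumerate}
\end{thm}

\paragraph{Previous work.}
Length $24$ is due to Chapman \cite{Ch} and Gulliver and Harada \cite{GH}. The
rest is the main result of Harada and Miezaki \cite{HM}. The problem is to find,
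in even unimodular lattices of minimum norm $\mu_n$, a \emph{$2k$-frame}: a set of
$n$ pairwise orthogonal vectors of norm $2k$. (Norm means squared length.)

Following Chapman, \cite{HM} constructs frames whose norms are the values of
three quaternary quadratic forms, and then determines which primes occur. One
form had been treated by Chapman. The other two are treated with
computer-verified identities between modular forms of levels $368$ and $464$,
decompositions into Hecke eigenforms, and the Ramanujan bound. The missing primes
require seven further codes and a further weighing matrix, all checked by
computer. The later work \cite{Mi,HM13} on odd lattices follows the same scheme.
I know of no other proof of Theorem~\ref{main}.

\paragraph{What is new.}
The theorem is not new; the proof is. As in \cite{Ch,HM}, the frames are the rows
of the classical array
$\left(\begin{smallmatrix}A&B\\-B^T&A^T\end{smallmatrix}\right)$. There, $A$ and
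$B$ are polynomials in one skew matrix. Here $B$ is fixed, and $A$ runs through a
ring of integer quaternions \emph{commuting} with $B$. The number theory then
reduces to Lagrange's theorem (Proposition~\ref{frames}). Paley matrices supply
$B$ for five of the six lengths. For length $56$ we give an explicit matrix and
deduce the minimum weight of its code from that of the Pless code of length $60$.
No lemma, matrix or computation of \cite{HM} is assumed.

\paragraph{Quoted results.}
Besides textbook facts and the upper bound above, we use the following. The Paley
matrices $S_q$ are defined in Section~\ref{matrices}.
\begin{enumerate}
\item[(Q1)] Part (a) holds for $k\le6$ \cite[Theorem 3]{HM11}. This earlier result
is also the starting point of \cite{HM}.
\item[(Q2)] The ternary codes generated by $(I\mid S_{23})$ and $(I\mid S_{29})$
have minimum weights $15$ and $18$ (Pless \cite{Pl}). The ternary code generated
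by $(I\mid I+S_{31})$ has minimum weight $18$ (Dawson \cite{Da}; see also
\cite{BHK}).
\item[(Q3)] A self-dual ternary $[24,12,9]$ or $[48,24,15]$ code has exactly $2n$
words of weight $n$, where $n$ is its length (Mallows and Sloane \cite{MS}; see
\cite[Table 1]{AHM}).
\item[(Q4)] For (b) only: the Leech lattice $\Lambda_{24}$ is the unique even
unimodular lattice of dimension $24$ and minimum norm $4$ \cite[Chapter 12]{CS}.
Nebe's even unimodular lattice of dimension $72$ and minimum norm $8$ contains,
by its construction, the orthogonal sum of three copies of $\sqrt2\Lambda_{24}$
\cite{Ne}.
\end{enumerate}
All of these predate \cite{HM}. Some were obtained with computer help in their
sources. None gives a frame for any $k\ge7$.

\section{Frames from four squares}

Let $M$ be a square integer matrix with $MM^T=mI$ and $m\equiv2\pmod3$. Let $n$ be
twice its order. The ternary code $C(M)=\{(x,xM)\}$ generated by $(I\mid M)$ is
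self-dual. Hence its weights are multiples of $3$, and
\[
\Lambda(M)=\tfrac1{\sqrt3}\{x\in\Z^n: x\bmod3\in C(M)\}
\]
is an odd unimodular lattice. Call $M$ \emph{quaternionic} if it commutes with two
signed permutation matrices $X,Y$ satisfying $X^2=Y^2=-I$ and $XY=-YX$.

\begin{prop}\label{frames}
If $M$ is quaternionic and $MM^T=mI$ with $m\equiv2\pmod6$, then $\Lambda(M)$
contains a $2k$-frame for every integer $k>m/6$.
\end{prop}

\begin{proof}
By Lagrange's theorem, $6k-m=a^2+b^2+c^2+d^2$. This number is $1$ modulo $3$, so
either exactly one or all four of $a,b,c,d$ are prime to $3$. In the second case,
change signs so that all four are $1$ modulo $3$, and replace them by
\[
\frac{a+b+c+d}2,\quad\frac{a+b-c-d}2,\quad\frac{a-b+c-d}2,\quad\frac{a-b-c+d}2.
\]
These are integers because $6k-m$ is even. They have the same sum of squares, and
the last three are divisible by $3$. So in both cases, after reordering and a sign
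change, we may assume $(a,b,c,d)\equiv(1,0,0,0)\pmod3$. Put
\begin{equation}\label{F}
A=aI+bX+cY+dXY,\qquad F=\begin{pmatrix}A&M\\-M^T&A^T\end{pmatrix}.
\end{equation}
The matrices $X,Y,XY$ are orthogonal, skew and pairwise anticommuting, so
$AA^T=(6k-m)I$. Since $AM=MA$, we get $FF^T=6kI$. Modulo $3$ we have $A\equiv I$
and $-M^TM\equiv I$, so every row of $F$ reduces to a word of $C(M)$. The rows of
$F/\sqrt3$ form the required frame.
\end{proof}

\section{Six matrices}\label{matrices}

Let $q$ be an odd prime and $\chi$ the quadratic character of $\F_q$, with
$\chi(0)=0$. Put $p_x=(1,x)$ for $x\in\F_q$, and $p_\infty=(0,-1)$. The
\emph{Paley matrix} $S=S_q$ of order $q+1$ has entries
$S_{xy}=\chi(\det(p_x,p_y))$. It satisfies $SS^T=qI$ and $S^T=\chi(-1)S$.

We recall its well-known symmetries. Regard a row vector as a function $f$ on
$\F_q^2\setminus\{0\}$ with $f(\lambda p)=\chi(\lambda)f(p)$, whose coordinates are
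the values $f(p_x)$. For $g\in GL_2(q)$, the map $f\mapsto f\circ g$ is a signed
permutation of the coordinates. The terms of
$(fS)(p)=\sum_x f(p_x)\chi(\det(p_x,p))$ do not change when $p_x$ is rescaled.
Therefore
\begin{equation}\label{sym}
(f\circ g)S=\chi(\det g)\,(fS)\circ g .
\end{equation}

\begin{prop}\label{six}
Each matrix $M$ below is quaternionic and satisfies $MM^T=mI$, and $C(M)$ has
length $n$ and minimum weight at least $\delta$. The matrix $M_{56}$ is defined
in the proof.
\[
\begin{array}{c|cccccc}
n&24&32&40&48&56&64\\\hline
M&S_{11}+3I&S_7\otimes\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)
&S_{19}+I&S_{23}+3I&M_{56}&S_{31}+I\\
m&20&14&20&32&38&32\\
\delta&9&9&9&15&15&15
\end{array}
\]
\end{prop}

\begin{proof}[Proof for $n\ne56$]
Here $q\equiv3\pmod4$, so $S_q$ is skew, which gives the values of $m$. Choose
$\alpha,\beta\in\F_q$ with $\alpha^2+\beta^2=-1$. The elements
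$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}\alpha&\beta\\\beta&-\alpha\end{smallmatrix}\right)$ of
$SL_2(q)$ anticommute and have square $-1$, and $-1$ acts on row vectors as
$\chi(-1)=-1$. By \eqref{sym}, their actions are the required $X$ and $Y$. For
$n=32$, use $X\otimes I_2$ and $Y\otimes I_2$.

For $n=48,64$, the minimum weight is given by (Q2). For $n=24,32,40$, the matrix
$M$ is congruent modulo $3$ to a $(0,\pm1)$-matrix $W$ of order $h$ with
$WW^T=wI$, where $(h,w)=(12,11),(16,14),(20,20)$. Suppose $(x,y)$ is a nonzero
codeword of weight at most $6$. As $y\equiv xW$ and $x\equiv-yW^T$, we may assume,
replacing $W$ by $-W^T$ if necessary, that $x$ has weight $r\in\{1,2,3\}$. Lift
$x$ to a $(0,\pm1)$-vector. Then $xW$ has norm $rw$, its entries lie in $[-r,r]$,
and at most $6-r$ of them are prime to $3$.

If $r\le2$, this gives $rw\le(6-r)r^2$, so $w\le8$, which is false. If $r=3$, at
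least $h-3(h-w)=9,10,20$ entries of $xW$ are sums of three signs, and all but at
most three of these equal $\pm3$. Thus $3w\ge54,63,153$ respectively, which is
again false.
\end{proof}

\begin{proof}[Proof for $n=56$]
Identify $R=\Z[i][t]/(t^7-1)$ with $\Z^{14}$ by the basis $t^r,it^r$. Let $*$ be
the involution $i\mapsto-i$, $t\mapsto t^{-1}$. Multiplication by $\alpha^*$ is the
transpose of multiplication by $\alpha$. Define $P=\sum P_rt^r$ and
$Q=\sum Q_rt^r$ by the following table, whose last two rows are used below.
\[
\begin{array}{c|ccccccc}
r&0&1&2&3&4&5&6\\\hline
P_r&-2i&1&2+i&-1&1&1-2i&-1\\
Q_r&-2-i&-2+i&-1&2-i&-1-i&-i&i\\\hline
12^2\,16^r\bmod29&28&13&5&22&4&6&9\\
12^3\,16^r\bmod29&17&11&2&3&19&14&21
\end{array}
\]
Let $M=M_{56}$ be the integer matrix of right multiplication by
$\left(\begin{smallmatrix}P&Q\\-Q^*&P^*\end{smallmatrix}\right)$ on
$R^2=\Z^{28}$. It commutes with $(\alpha,\beta)\mapsto(i\alpha,i\beta)$ and
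$(\alpha,\beta)\mapsto(-\beta^*,\alpha^*)$, so it is quaternionic. The coefficients
of $1,t,t^2,t^3$ are
\[
18,\ -1+2i,\ 3i,\ 1-8i\quad\text{in }PP^*,\qquad
20,\ 1-2i,\ -3i,\ -1+8i\quad\text{in }QQ^*.
\]
Both products are fixed by $*$. Hence $PP^*+QQ^*=38$, that is, $MM^T=38I$.

We claim that every word of $C(M)$ arises from a word of the Pless code
$C(S_{29})$ by deleting four coordinates. Both codes have all weights divisible by
$3$, so the deletion lowers the weight by at most $3$. The bound $15$ then follows
from (Q2). This is the idea of ``subtraction'' \cite{CPS}.

To prove the claim, write a word $(u,v)\in C(S_{29})$ as $z=u+iv$, with
coordinates $z(x)$ for $x\in\F_{29}\cup\{\infty\}$. In $\F_{29}^\times$, the square
$16$ has order $7$ and the nonsquare $12$ has order $4$. So deleting $z(0)$ and
$z(\infty)$ leaves, after reordering,
\[
(z_0,z_1,z_2,z_3)\in(R/3R)^4,\qquad z_s=\sum_{r=0}^6z(12^s16^r)\,t^r.
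\]
Let $D$ be the set of these words. By $S_{29}^2\equiv-I\pmod 3$ and \eqref{sym},
the following maps preserve $C(S_{29})$.
\begin{itemize}
\item $(u,v)\mapsto(-v,u)$. It acts on $D$ as multiplication by $i$.
\item $(u,v)\mapsto(u\circ g,v\circ g)$, where $g(\xi,\eta)=(\xi,16\eta)$. It acts
on $D$ as multiplication by $t^{-1}$.
\item $(u,v)\mapsto(u\circ g,-v\circ g)$, where $g(\xi,\eta)=(\eta,12\xi)$. For
$x\ne0,\infty$ it replaces $z(x)$ by $\chi(x)\overline{z(12/x)}$, so it sends
$(z_0,z_1,z_2,z_3)$ to $(z_1^*,-z_0^*,z_3^*,-z_2^*)$.
\end{itemize}
Thus $D$ is an $R$-module. If it contains $(1,0,P,Q)$, then it also contains
$(0,1,-Q^*,P^*)$, and hence all of $C(M)$. So one codeword suffices.

Let $u$ be $1$ on $\{1,4,6,11,13,17\}$, $-1$ on $\{0,2,3,5,9,19,22\}$, and $0$
elsewhere. Then $v=uS_{29}$ has $v(\infty)=-1$ and $v(y)=\sum_xu(x)\chi(y-x)$. The
nonzero squares modulo $29$ are $\pm1,\pm4,\pm5,\pm6,\pm7,\pm9,\pm13$, which gives
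\begin{align*}
v(0),\dots,v(14)&=2,0,0,-4,0,4,-2,3,3,-6,3,4,3,0,-1,\\
v(15),\dots,v(28)&=-3,-3,8,-3,2,3,1,0,-3,3,-9,3,-3,-5.
\end{align*}
Comparison with the table shows that $(z_0,z_1,z_2,z_3)\equiv(1,0,P,Q)\pmod3$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The remaining steps are standard, and we include them for completeness. The first
is the ternary construction of Leech and Sloane \cite{LS}; see also \cite{HKO}.

\paragraph{An even lattice.}
Take $M$ from Proposition~\ref{six}. Put $\Lambda=\Lambda(M)$, and let $\Lambda_0$
be its sublattice of vectors of even norm. We show that $\Lambda_0$ lies in an even
unimodular lattice $L_n$ of minimum norm at least $\mu_n$.

The vector $c=\sqrt3(1,\dots,1)\in\Lambda$ is characteristic, that is,
$(c,x)\equiv(x,x)\pmod2$ for all $x\in\Lambda$. The shadow $c/2+\Lambda$ consists
of two cosets of $\Lambda_0$. Since $8\mid n$, adjoining either coset to
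$\Lambda_0$ gives an even unimodular lattice \cite{CS90}.

A nonzero vector $x/\sqrt3\in\Lambda_0$ has norm divisible by $6$ if
$x\equiv0\pmod3$, and norm at least $\delta/3=\mu_n-1$ otherwise. Being even, its
norm is at least $\mu_n$ in both cases.

A shadow vector has the form $y/\sqrt{12}$, where all entries of $y$ are odd and
$y\bmod3\in C(M)$. Its norm is even and at least $n/12$. For $n=32,40,56,64$ we
have $n/12>\mu_n-2$, so either coset will do.

For $n=24,48$ we have $n/12=\mu_n-2$, so we need only avoid the codewords
$y\in\{\pm1\}^n$. With $S=S_{11}$ or $S_{23}$, the rows of the Hadamard matrix
$\left(\begin{smallmatrix}I+S&I+S\\I-S&S-I\end{smallmatrix}\right)$ are such
codewords, because $S^2\equiv I\pmod3$. By (Q3), they and their negatives are the
only ones. Any two differ in $n/2$ or $n$ places, so the corresponding shadow
vectors differ by a vector of even norm $n/6$ or $n/3$. Hence they all lie in one
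coset of $\Lambda_0$, and we adjoin the other.

\paragraph{From frames to codes.}
Let $L$ be an even unimodular lattice of dimension $n$ and minimum norm at least
$\mu_n$, with a $2k$-frame $f_1,\dots,f_n$. Let $\mathcal C\subset\Z_{2k}^n$ be the
image of $L$ under $x\mapsto((x,f_j)\bmod2k)_j$. In the orthonormal basis
$f_j/\sqrt{2k}$,
\[
L=\tfrac1{\sqrt{2k}}\{x\in\Z^n:x\bmod2k\in\mathcal C\}.
\]
As $L$ is unimodular, $\mathcal C$ is self-dual. The Euclidean weight of a nonzero
codeword is $2k$ times the norm of a nonzero vector of $L$. It is therefore
divisible by $4k$ and at least $2k\mu_n$. So $\mathcal C$ is an extremal Type II
code.

\paragraph{Part (a).}
Every $m$ in Proposition~\ref{six} satisfies $m\equiv2\pmod6$ and $m<42$. By
Proposition~\ref{frames}, $\Lambda$ has a $2k$-frame for every $k\ge7$. Its vectors
have even norm, so the frame lies in $\Lambda_0\subset L_n$ and gives an extremal
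code. The cases $k\le6$ are (Q1).

\paragraph{Part (b).}
By (Q4), $L_{24}$ is the Leech lattice. It has a $2k$-frame for every $k\ge4$ by
Proposition~\ref{frames}, since $m=20$. For $k=3$, take the vectors
$\sqrt3(e_{2j-1}\pm e_{2j})$, where the $e_j$ are the standard basis vectors. For
$k=2$, take the rows of $F/\sqrt3$ in \eqref{F} with $A=I$ and $M=S_{11}$. This
reproves the theorem of \cite{Ch,GH} that $\Lambda_{24}$ has a $2k$-frame for all
$k\ge2$. As observed in \cite{HM}, three copies of such a frame, scaled by
$\sqrt2$, form a $4k$-frame in Nebe's lattice. That lattice has minimum norm
$8=\mu_{72}$, so the frame gives an extremal Type II $\Z_{4k}$-code of length
$72$. \qed

\begin{thebibliography}{99}\small
\bibitem{AHM} M. Araya, M. Harada and K. Momihara, Hadamard matrices related to a
certain series of ternary self-dual codes, arXiv:2205.15498.
\bibitem{BDHO} E. Bannai, S. T. Dougherty, M. Harada and M. Oura, Type II codes,
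even unimodular lattices, and invariant rings, \emph{IEEE Trans. Inform. Theory}
45 (1999).
\bibitem{BHK} K. Betsumiya, M. Harada and H. Kimura, Hadamard matrices of order 32
and extremal ternary self-dual codes, \emph{Des. Codes Cryptogr.} 58 (2011).
\bibitem{Ch} R. Chapman, Double circulant constructions of the Leech lattice,
\emph{J. Austral. Math. Soc. Ser. A} 69 (2000), 287--297.
\bibitem{CPS} J. H. Conway, V. Pless and N. J. A. Sloane, Self-dual codes over
GF(3) and GF(4) of length not exceeding 16, \emph{IEEE Trans. Inform. Theory} 25
(1979), 312--322.
\bibitem{CS90} J. H. Conway and N. J. A. Sloane, A new upper bound for the minimum
of an integral lattice of determinant 1, \emph{Bull. Amer. Math. Soc.} 23 (1990),
383--387.
\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and
Groups}, 3rd ed., Springer, 1999.
\bibitem{Da} E. Dawson, Self-dual ternary codes and Hadamard matrices, \emph{Ars
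Combin.} 19 (1985), 303--308.
\bibitem{GH} T. A. Gulliver and M. Harada, Orthogonal frames in the Leech lattice
and a Type II code over $\Z_{22}$, \emph{J. Combin. Theory Ser. A} 95 (2001),
185--188.
\bibitem{HKO} M. Harada, M. Kitazume and M. Ozeki, Ternary code construction of
unimodular lattices and self-dual codes over $\Z_6$, \emph{J. Algebraic Combin.}
16 (2002), 209--223.
\bibitem{HM11} M. Harada and T. Miezaki, An upper bound on the minimum weight of
Type II $\Z_{2k}$-codes, \emph{J. Combin. Theory Ser. A} 118 (2011), 190--196;
arXiv:0906.5023.
\bibitem{HM} M. Harada and T. Miezaki, On the existence of extremal Type II
$\Z_{2k}$-codes, \emph{Math. Comp.} 83 (2014); arXiv:1205.6947.
\bibitem{HM13} M. Harada and T. Miezaki, On the existence of frames of some
extremal odd unimodular lattices and self-dual $\Z_k$-codes, arXiv:1301.5172.
\bibitem{LS} J. Leech and N. J. A. Sloane, Sphere packings and error-correcting
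codes, \emph{Canad. J. Math.} 23 (1971), 718--745.
\bibitem{MS} C. L. Mallows and N. J. A. Sloane, An upper bound for self-dual
codes, \emph{Inform. Control} 22 (1973), 188--200.
\bibitem{Mi} T. Miezaki, Frames in the odd Leech lattice, arXiv:1207.0709.
\bibitem{Ne} G. Nebe, An even unimodular 72-dimensional lattice of minimum 8,
\emph{J. Reine Angew. Math.} 673 (2012), 237--247.
\bibitem{Pl} V. Pless, Symmetry codes over GF(3) and new five-designs, \emph{J.
Combin. Theory Ser. A} 12 (1972), 119--142.
\end{thebibliography}

\end{document}
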